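\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pJL}{p_{JL}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\title{\bf Stable solutions of semilinear elliptic equations with unbalanced nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bounded stable solutions of $-\Delta u=f(u)$ in $\R^N$, where $f$ may change sign and have degenerate zeros, but is unbalanced, in the sense that no stationary one-dimensional front exists. A conjecture of Dancer predicts that such solutions are constant when $N\le8$. We prove this for every piecewise monotone $C^1$ function $f$, up to the optimal dimension $N=10$. For $N\ge11$ we determine how degenerate the zeros of $f$ may be: attracting zeros need no restriction, and for repelling zeros the threshold is the Joseph--Lundgren exponent. This answers a question of Liu, Wang, Wei and Wu. For real-analytic $f$ we obtain, in every dimension, a necessary and sufficient condition for the existence of a nonconstant bounded stable solution. We finally give applications to unbounded solutions, to exterior domains and to time-monotone solutions of reaction-diffusion equations.
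\end{abstract}

\section{Introduction and main results}\label{s1}

This paper deals with classical solutions of
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\hbox{in }\R^N,
\end{equation}
where $f\in C^1(\R)$, which are \emph{stable}, meaning that
\begin{equation}\label{stab}
Q(\varphi):=\int_{\R^N}|\nabla\varphi|^2-f'(u)\varphi^2\ge0\quad\hbox{for all }\varphi\in C^1_c(\R^N).
\end{equation}
Local minimizers of the energy are stable. So are the large time limits of nonstationary solutions of $v_t=\Delta v+f(v)$ that are monotone in time. Stable solutions thus describe the states at which an invasion can stop.

A constant $a$ is a stable solution if and only if $f(a)=0$ and $f'(a)\le0$; we then call $a$ a \emph{stable zero}. The question studied here is for which $f$ and $N$ there are other bounded stable solutions.

\subsection{Notations}

Let $F$ be a primitive of $f$. For a bounded solution $u$ we write $K=[\inf u,\sup u]$. A function is \emph{one-dimensional} if it has the form $g(x\cdot e)$ with $|e|=1$. A \emph{limit of translates} of $u$ is a limit in $C^2_{loc}(\R^N)$ of a sequence $u(\cdot+x_j)$.

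\begin{definition}\label{def}
{\rm(i)} Two zeros $a<b$ of $f$ form a \emph{balanced pair} if $F(a)=F(b)>F(s)$ for all $s\in(a,b)$. The function $f$ is \emph{unbalanced} if it has no balanced pair.

{\rm(ii)} An interval $[a,b]$, with $a\le b$, is a \emph{monotone crossing} of $f$ if $f=0$ on $[a,b]$ and, for some $\delta>0$, $f$ is nondecreasing in $(a-\delta,b+\delta)$, negative in $(a-\delta,a)$ and positive in $(b,b+\delta)$.
\end{definition}

Balanced pairs correspond exactly to the nonconstant bounded one-dimensional stable solutions, see Lemma~\ref{l1d}. In dimensions $N\le10$ our only structural assumption is the following.
\begin{itemize}
\item[(C)] There are finitely many monotone crossings such that every interval $[s,t]\subset K$ with $f(s)<0<f(t)$ contains one of them.
\end{itemize}
This condition is void if $f\ge0$, or if $f$ only passes from positive to negative values. It holds if $f$ is \emph{piecewise monotone}, that is, if $K$ is a finite union of intervals on each of which $f$ is monotone. Indeed, the zero set of $f$ in $K$ then has finitely many components. Given $s<t$ as in (C), the numbers $a=\sup\{r\in[s,t]:f(r)<0\}$ and $b=\inf\{r\in[a,t]:f(r)>0\}$ define one of these components, and it is a monotone crossing. For the same reason, (C) holds if $f$ is smooth and its zeros have finite order.

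Lastly, the Joseph--Lundgren exponent \cite{JL} is
$$\pJL(N)=+\infty\ \hbox{ if }N\le10,\qquad \pJL(N)=1+\frac{4}{N-4-2\sqrt{N-1}}\ \hbox{ if }N\ge11.$$

\subsection{Background}

Dancer conjectured that bounded stable solutions of \eqref{eq} are one-dimensional if $N\le8$, whatever $f$ is; see \cite{Da} and the statement in \cite[Conjecture~1.1]{LWWW}. This is true for $N\le2$ \cite{AC,BCN,Da,GG}. In higher dimensions the problem has two quite different parts. When $f$ has a balanced pair, it contains the stable version of De Giorgi's conjecture and is tied to minimal surfaces. In that case it fails for $N=8$ \cite{PW}, and there has been recent progress in lower dimensions, see for instance \cite{DG3}. When $f$ is unbalanced, the conjecture says that bounded stable solutions are constant. This second part is our subject.

For $N\le10$, constancy is known for radial solutions \cite{CC,Vi} and for pure powers \cite{Fa}. Dupaigne and Farina \cite{DF} proved it for every $f\ge0$, using the estimates of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. For $f\ge0$ and $N\ge11$, it holds under a sharp decay assumption on $u$ \cite{PZZ}. Liouville theorems for sign-changing $f$, under integral conditions on the negative part of $f(u)$, appear in the recent preprint \cite{HZZ}.

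The scheme we follow comes from the work of Hamel and Zhang \cite{HZ} on fronts in funnel-shaped domains. They considered an unbalanced bistable $f$ with simple zeros, and showed that axisymmetric stable solutions are constant. Their argument has three stages. Stability is inherited by limits of translates. The lack of balance forces these limits to be stable zeros, so that the solution has little energy. A cut-off argument then gives constancy.

The closest earlier result is due to Liu, Wang, Wei and Wu \cite{LWWW}, who dispensed with symmetry by means of the Sternberg--Zumbrun inequality \cite{SZ}. They proved constancy in every dimension when $f$ is unbalanced, has finitely many zeros, and satisfies near each stable zero $a$
\begin{equation}\label{H2}
c^{-1}|s-a|^p\le-f(s)\,{\rm sgn}(s-a)\le c\,|s-a|^p,\qquad 1\le p<p^*(N).
\end{equation}
Here $p^*(N)=(N(N-2)+4)/(N(N-2)-4)$ if $N\ge4$, and $p^*(N)=+\infty$ otherwise. They asked what the optimal bound on $p$ is. Condition \eqref{H2} excludes zeros of even order, degenerate zeros at which $f$ increases, and intervals of zeros. For $N\ge4$ it also excludes attracting zeros of order three.

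\subsection{Dancer's conjecture for unbalanced $f$ up to dimension $10$}

Our first result requires no information on the rate at which $f$ vanishes.

\begin{theorem}\label{th1}
Let $N\le10$, let $f\in C^1(\R)$, and let $u$ be a bounded stable solution of \eqref{eq}. Assume {\rm(C)}. Then either $u$ is constant, or some limit of translates of $u$ is a strictly monotone one-dimensional solution, whose limits form a balanced pair in $K$. In particular, if $f$ is unbalanced and piecewise monotone on compact intervals, every bounded stable solution is constant.
\end{theorem}

The dimension is optimal, since the conclusion fails for $f(s)=s^7$ and $N=11$. For bounded solutions and $C^1$ nonlinearities, Theorem~\ref{th1} contains the result of \cite{DF}, and that of \cite{LWWW} when $N\le10$.

Without \eqref{H2}, the solution need not approach the zeros of $f$ at any given rate, and the pointwise decay estimates used in \cite{HZ,LWWW} are not available. We show instead that the energy in a ball of radius $R$ is $o(R^{N-2})$ along a sequence of radii. The difficulty lies at the levels where $f$ passes from negative to positive values, since the equation has small oscillating solutions there. The main new ingredient is Lemma~\ref{lbv}. It gives a scale-invariant $W^{1,1}$ bound for $\Delta u$ near these levels, and comes from the Cauchy--Schwarz inequality for the nonnegative form $Q$.

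\subsection{The optimal degeneracy in dimensions $N\ge11$}

We say that a side of a zero $a$ (the left one or the right one) is \emph{attracting} if $(s-a)f(s)<0$ for all $s\ne a$ close to $a$ on that side.

\begin{theorem}\label{th2}
Let $N\ge11$, let $f\in C^1(\R)$, and let $u$ be a bounded stable solution of \eqref{eq}. Assume that $f$ has finitely many zeros in $K$, and that there are $\kappa>0$ and $1<p<\pJL(N)$ with the following property. For each zero $a\in K$ with $f'(a)=0$, each side of $a$ is either attracting, or such that
\begin{equation}\label{rep}
(s-a)f(s)\ge\kappa|s-a|^{p+1}\quad\hbox{and}\quad\frac{(s-a)f'(s)}{f(s)}\ge1+\kappa
\end{equation}
for all $s\neq a$ close to $a$ on that side. Then the alternative of Theorem~\ref{th1} holds. In particular, $u$ is constant if $f$ is unbalanced.
\end{theorem}

Together, Theorems~\ref{th1} and~\ref{th2} answer the question of \cite{LWWW}: in \eqref{H2} no bound on $p$ is needed, in any dimension, and only the sign of $f$ matters. The bound $p<\pJL(N)$ in \eqref{rep} is optimal, because of the stable radial solutions for $f(s)=|s|^{p-1}s$ with $p\ge\pJL(N)$ \cite{Fa}.

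\subsection{A necessary and sufficient condition in every dimension}

For zeros of finite order, the question raised at the beginning has a complete answer.

\begin{theorem}\label{th3}
Let $N\ge1$, and let $f\in C^\infty(\R)$ have only zeros of finite order; for instance, let $f\not\equiv0$ be real-analytic. Then \eqref{eq} has a nonconstant bounded stable solution if and only if at least one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $f$ has a balanced pair;
\item[{\rm(b)}] $f$ has a zero $a$ of order $p>\pJL(N)$, and either $p$ is even or $f^{(p)}(a)>0$.
\end{itemize}
\end{theorem}

The smallest order allowed in (b) is $7$ for $N=11$, $4$ for $N=12$, $3$ for $13\le N\le15$, and $2$ for $N\ge16$. As an example, take
$$f(s)=s^k(1-s)^l(s-\theta)^m,\qquad 0<\theta<1,\qquad \int_0^1f\neq0,$$
with $k,l,m$ odd. Whatever $k$ and $l$ are, the bounded stable solutions are all constant exactly in the following dimensions: every $N$ if $m=1$, $N\le12$ if $m=3$, $N\le11$ if $m=5$, and $N\le10$ if $m\ge7$.

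\subsection{Unbounded solutions, exterior domains and monotone flows}

For polynomials, boundedness need not be assumed.

\begin{corollary}\label{c1}
Let $f$ be an unbalanced polynomial of degree $d$, with $2\le d<\pJL(N)$. Then every stable solution $u\in C^2(\R^N)$ of \eqref{eq} is constant.
\end{corollary}

The next statement applies to all the unbalanced nonlinearities of Theorems~\ref{th1} and~\ref{th2}. Part (i) covers in particular bounded solutions of finite Morse index.

\begin{corollary}\label{c2}
Assume that every bounded stable solution of \eqref{eq} is constant.

{\rm(i)} Let $N\ge2$ and let the zeros of $f$ be isolated. Then every bounded solution of $-\Delta u=f(u)$ which is defined and stable outside a ball converges to a stable zero of $f$ as $|x|\to+\infty$.

{\rm(ii)} Let $v$ be a bounded nonstationary classical solution of $v_t=\Delta v+f(v)$ in $(0,+\infty)\times\R^N$ which is monotone in $t$. Then $v(t,\cdot)$ converges locally uniformly to a stable zero of $f$ as $t\to+\infty$.
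\end{corollary}

Two questions are not settled here. We do not classify the nonconstant stable solutions when $f$ has a balanced pair. Nor do we know whether (C) can be removed from Theorem~\ref{th1}. It can fail only if $f$ changes sign infinitely often in $K$, or oscillates infinitely often near a degenerate passage from negative to positive values.

\medskip
\noindent{\bf Outline of the paper.} Section~\ref{s2} gathers the properties of stable solutions used in all dimensions. Theorem~\ref{th1} is proved in Section~\ref{s3} and Theorem~\ref{th2} in Section~\ref{s4}. Section~\ref{s5} contains the proof of Theorem~\ref{th3}, and Section~\ref{s6} those of the corollaries.

\section{General properties of bounded stable solutions}\label{s2}

In Sections~\ref{s2}--\ref{s4}, $u$ is a bounded stable solution of \eqref{eq} and $q=|\nabla u|$. By elliptic estimates, $u$ is bounded in $C^{2,\alpha}(\R^N)$ for all $\alpha\in(0,1)$ and belongs to $W^{3,r}_{loc}$ for all $r<\infty$. Hence $q$ is bounded and Lipschitz continuous, and the translates of $u$ are relatively compact in $C^2_{loc}$. Their limits are stable solutions, since $f'$ is continuous. As $f'(u)$ is bounded, \eqref{stab} extends to $H^1(\R^N)$. We write $Q(\cdot,\cdot)$ for the associated bilinear form. Integrals are taken over $\R^N$ unless otherwise indicated, and the constants $C$ never depend on the radius $R\ge1$.

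\subsection{Weights}

With $\langle y\rangle=(1+|y|^2)^{1/2}$, set
$$\rho(y)=e^{-\langle y\rangle},\qquad k(y)=\frac{\rho(y)}{\langle y\rangle},\qquad\rho_R(x)=\rho(x/R),\qquad\eta_R=\sqrt{\rho_R}.$$
One checks that
\begin{equation}\label{wt}
|\nabla\rho_R|\le\frac{\rho_R}{R},\qquad|\Delta\rho_R|\le\frac{N\rho_R}{R^2},\qquad|\nabla\eta_R|^2\le\frac{\rho_R}{4R^2},\qquad\eta_R(x)\le e\,k\Big(\frac{x}{4R}\Big).
\end{equation}
The exponential decay of these weights justifies all the integrations by parts below. We define the weighted energy and its normalized version by
$$E(R)=\int q^2\rho_R\le CR^N,\qquad D(R)=R^{2-N}E(R).$$

\begin{lemma}\label{lwt}
Let $w:\R^N\to\R$ be bounded and Lipschitz continuous.

{\rm(i)} There holds $\int|w|\rho_R\le CR\int|\nabla w|\rho_R+\big|\int w\rho_R\big|$, with $C$ depending only on $N$.

{\rm(ii)} The bounded function $m_w(R)=R^{-N}\int w(x)k(x/R)\,dx$ satisfies
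$$R\,m_w'(R)=R^{2-N}\int w\,\Delta\rho_R.$$
\end{lemma}

\begin{proof}
(i) By scaling we take $R=1$. There is a ball $B$ outside which $\Delta\rho\ge\rho/2$. Let $w_B$ be the average of $w$ on $B$, and $z=|w-w_B|$. Then
$$\frac12\int z\rho\le\int z\,\Delta\rho+C\int_Bz\le\int|\nabla w|\rho+C\int_Bz\le C\int|\nabla w|\rho,$$
by Poincar\'e's inequality in $B$. We conclude with $|w_B|\int\rho\le|\int w\rho|+\int z\rho$.

(ii) Since $y\,k(y)=-\nabla\rho(y)$, we have $Nk+y\cdot\nabla k=-\Delta\rho$. It remains to differentiate under the integral sign.
\end{proof}

\subsection{One-dimensional solutions and limits of translates}

The following fact is classical, see \cite{Da,LWWW}.

\begin{lemma}\label{l1d}
A nonconstant bounded one-dimensional stable solution is strictly monotone, and its limits form a balanced pair. Conversely, every balanced pair is connected by such a solution.
\end{lemma}

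\begin{proof}
Let $g(x\cdot e)$ be such a solution. Using test functions that are products with wide cut-offs in the directions orthogonal to $e$, we see that $g$ is stable in $\R$. Suppose that $g'(t_0)=0$. Then $g''(t_0)\ne0$ by uniqueness for the ODE. Let $(t_0,t_1)$, with $t_1\le+\infty$, be the maximal interval to the right of $t_0$ on which $g'\neq0$, and let $\varphi=g'\,\mathbf1_{(t_0,t_1)}$. This function is bounded and integrable, and tends to $0$ at $t_1$. Multiplying $g'''+f'(g)g'=0$ by $g'$ shows that $\varphi\in H^1(\R)$ and $Q(\varphi)=0$. Since $Q\ge0$, it follows that $\varphi''+f'(g)\varphi=0$ in $\R$. This is impossible, as $\varphi\not\equiv0$ vanishes on a half-line.

Thus $g'$ does not vanish. The limits of $g$ are zeros of $f$, and they form a balanced pair because $g'^2/2+F(g)$ is constant. Conversely, a balanced pair $a<b$ is connected by the solution of $g'=\sqrt{2(F(a)-F(g))}$ with $g(0)\in(a,b)$. It is stable because $g'$ is a positive solution of the linearized equation.
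\end{proof}

In view of Lemma~\ref{l1d}, Theorems~\ref{th1} and~\ref{th2} amount to proving that $u$ is constant under the assumption
\begin{equation}\label{nolim}
\hbox{every one-dimensional limit of translates of $u$ is constant.}
\end{equation}
Define $\cA\ge0$ by $\cA^2=q^2|\nabla(\nabla u/q)|^2$ where $q>0$, and $\cA=0$ where $q=0$. Then $\cA^2=|D^2u|^2-|\nabla q|^2$ almost everywhere. Multiplying $\Delta\partial_iu+f'(u)\partial_iu=0$ by $\rho_R\,\partial_iu$, summing over $i$ and integrating gives the identity behind the inequality of \cite{SZ}:
\begin{equation}\label{sz}
Q(q\eta_R)+\int\cA^2\rho_R=\int q^2|\nabla\eta_R|^2\le\frac{E(R)}{4R^2}.
\end{equation}
Both terms on the left are nonnegative. For a set $\Sigma\subset\R$, we put
$$\mu_R(\Sigma)=\int_{\{u\in\Sigma\}}\rho_R.$$
The next lemma is a weighted form of the count of bad cubes in \cite[Section~2]{LWWW}.

\begin{lemma}\label{lbad}
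Assume \eqref{nolim}. If $\Sigma$ is compact and contains no stable zero of $f$, then $\mu_R(\Sigma)\le C_\Sigma R^{-2}E(R)$ for all $R\ge1$.
\end{lemma}

\begin{proof}
We claim that there is $\sigma>0$ such that $\int_{B_1(x)}\cA^2\ge\sigma$ whenever $u(x)\in\Sigma$. Otherwise, by Fatou's lemma, there is a limit of translates $U$ with $U(0)\in\Sigma$ such that $\nabla U/|\nabla U|$ is locally constant in $B_1\cap\{\nabla U\ne0\}$. Whether this set is empty or not, there are a ball and a unit vector $e$ such that $\partial_\xi U=0$ in that ball for all $\xi\perp e$. Each $\partial_\xi U$ solves a linear equation $\Delta z+Vz=0$ with $V$ bounded. A solution of such an equation that vanishes in a ball vanishes identically \cite[Theorem~17.2.6]{Ho}. Hence $U$ is one-dimensional, and so it is constant by \eqref{nolim}. Being stable, it is a stable zero lying in $\Sigma$. This contradiction proves the claim.

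Since $\rho_R(x)\le e\,\rho_R(y)$ for $|x-y|\le1$, Fubini's theorem gives $\sigma\mu_R(\Sigma)\le C\int\cA^2\rho_R$. We conclude by \eqref{sz}.
\end{proof}

\subsection{A lower bound on the growth of the energy}

The following lemma holds for every $f$. It rests on the test function of \cite[Lemma~2.1]{CFRS}, with exponents chosen as in \cite{CC,DF,PZZ,Vi}.

\begin{lemma}\label{lgrow}
Let $N\ge3$ and $\gamma=\min\big(N-2,\,2+2\sqrt{N-1}\big)$. If $\liminf_{R\to+\infty}R^{-\gamma}E(R)=0$, then $u$ is constant.
\end{lemma}

Note that $\gamma=N-2$ exactly when $N\le10$.

\begin{proof}
The function $z=x\cdot\nabla u$ solves $\Delta z+f'(u)z=2\Delta u$. For $\zeta$ Lipschitz with compact support, $Q(z\zeta)\ge0$ therefore reads $\int2z\,\Delta u\,\zeta^2\le\int z^2|\nabla\zeta|^2$. Since $2z\Delta u={\rm div}(2z\nabla u-q^2x)+(N-2)q^2$, we obtain
\begin{equation}\label{poh}
\int(N-2)q^2\zeta^2+2q^2\zeta\,x\cdot\nabla\zeta-4z\,\zeta\,\nabla u\cdot\nabla\zeta-z^2|\nabla\zeta|^2\le0.
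\end{equation}
Fix $r_0>0$ and let $R>r_0$. With $r=|x|$, take $\zeta=1$ for $r\le r_0$, $\zeta=(r_0/r)^{\gamma/2}$ for $r_0\le r\le R$, and $\zeta=(r_0/R)^{\gamma/2}(2-r/R)^+$ for $r\ge R$. For $r_0<r<R$, the integrand in \eqref{poh} equals
$$\Big[(N-2-\gamma)\big(q^2-(\partial_ru)^2\big)+\Big(N-2+\gamma-\frac{\gamma^2}{4}\Big)(\partial_ru)^2\Big]\zeta^2,$$
which is nonnegative by the choice of $\gamma$. For $R<r<2R$, it is at least $-C(r_0/R)^\gamma q^2$. Hence $(N-2)\int_{B_{r_0}}q^2\le Cr_0^\gamma R^{-\gamma}E(R)$. Letting $R\to+\infty$ along a suitable sequence shows that $q=0$ in $B_{r_0}$, and $r_0$ is arbitrary.
\end{proof}

\section{Dimensions $N\le10$: proof of Theorem~\ref{th1}}\label{s3}

We assume \eqref{nolim} in this section. We also assume $N\ge3$. This loses no generality, since adding dummy variables preserves stability and \eqref{nolim}. We first study the solution near one monotone crossing, and then estimate the whole energy.

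\subsection{Estimates near a monotone crossing}\label{s31}

Let $[a,b]$ be a monotone crossing. Choose $\delta>0$ so small that $f$ is nondecreasing on $J=[a-2\delta,b+2\delta]$ and does not vanish in $J\setminus[a,b]$. Set
$$J'=[a-\delta,b+\delta],\qquad\Sigma=\overline{J\setminus J'}.$$
Fix a smooth function $0\le\psi\le1$ equal to $1$ on $J'$ and to $0$ outside $J$, and put $h=f\psi$. Then $f'\psi\ge0$ in $\R$, and $\psi'$ is supported in $\Sigma$. Since $\Sigma$ contains no zero of $f$, Lemma~\ref{lbad} and the bound $E(R)\le CR^N$ give
\begin{equation}\label{mu}
\mu_R(\Sigma)\le CR^{-2}E(R)\le CR^{N/2-2}E(R)^{1/2}\le CR^{N-2}.
\end{equation}

\begin{lemma}\label{lbv}
For all $R\ge1$,
$$\int|h(u)|\rho_R+R\int|\nabla(h(u))|\rho_R\le CR^{N/2-1}E(R)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $\varphi_1=q\eta_R$ and $\varphi_2=\psi(u)\eta_R$. By \eqref{sz}, $Q(\varphi_1)\le R^{-2}E(R)$. Since $f'\psi^2\ge0$, it follows from \eqref{wt} and \eqref{mu} that
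$$Q(\varphi_2)\le\int|\nabla\varphi_2|^2\le C\mu_R(\Sigma)+CR^{N-2}\le CR^{N-2}.$$
The form $Q$ is nonnegative, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{cs}
|Q(\varphi_1,\varphi_2)|\le CR^{N/2-2}E(R)^{1/2}.
\end{equation}
Next, expand $\nabla\varphi_1\cdot\nabla\varphi_2$ and integrate by parts the term $\frac12\psi(u)\nabla q\cdot\nabla\rho_R$. This gives
$$\int\nabla\varphi_1\cdot\nabla\varphi_2=\int\psi'(u)\,\nabla q\cdot\nabla u\,\rho_R+\int q\,\psi(u)\Big(|\nabla\eta_R|^2-\frac12\Delta\rho_R\Big).$$
As $\nabla q$ and $\nabla u$ are bounded, the right-hand side is at most $C\mu_R(\Sigma)+CR^{-2}\int q\rho_R$. Moreover,
\begin{equation}\label{ql1}
\int q\rho_R\le CR^{N/2}E(R)^{1/2}.
\end{equation}
Together with \eqref{mu} and \eqref{cs}, we get
$$\int f'(u)\psi(u)\,q\,\rho_R=\int\nabla\varphi_1\cdot\nabla\varphi_2-Q(\varphi_1,\varphi_2)\le CR^{N/2-2}E(R)^{1/2}.$$
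Since $|\nabla(h(u))|\le f'(u)\psi(u)q+C\,\mathbf1_{\{u\in\Sigma\}}$, the gradient estimate follows.

Finally, testing \eqref{eq} with $\psi(u)\rho_R$ and using \eqref{mu} and \eqref{ql1}, we find
$$\Big|\int h(u)\rho_R\Big|=\Big|\int\psi'(u)q^2\rho_R+\int\psi(u)\nabla u\cdot\nabla\rho_R\Big|\le CR^{N/2-1}E(R)^{1/2}.$$
Lemma~\ref{lwt}~(i) then gives the bound on $\int|h(u)|\rho_R$.
\end{proof}

If $D$ is bounded, Lemma~\ref{lbv} gives $\int|h(u)|\rho_R=O(R^{N-2})$. The compactness provided by the gradient bound improves this estimate.

\begin{lemma}\label{lsmall}
If $D$ is bounded on $[1,+\infty)$, then $R^{2-N}\int|h(u)|\rho_R\to0$ as $R\to+\infty$.
\end{lemma}

\begin{proof}
Let $R_j\to+\infty$, and let $\beta$ be the primitive of $\psi$ such that $\beta(s)=s$ on $J'$. Set
$$W_j(y)=R_j^2\,h(u(R_jy)),\qquad U_j(y)=\beta(u(R_jy)),\qquad S_j=\{y:u(R_jy)\in\Sigma\}.$$
We have to show that $\int|W_j|\rho\to0$, and it is enough to do so along a subsequence.

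By Lemma~\ref{lbv}, $(W_j)$ is bounded in $W^{1,1}_{loc}$. The sequence $(U_j)$ is bounded in $L^\infty$ and in $H^1_{loc}$. By \eqref{mu}, $\int_{S_j}\rho\le CR_j^{-4}$. After extraction, $W_j\to W$ and $U_j\to U$ in $L^1_{loc}$ and almost everywhere, and almost every $y$ belongs to only finitely many $S_j$. By Sobolev's inequality and Fatou's lemma, $W\in L^r_{loc}$ with $r=N/(N-1)$. Furthermore,
$$|\Delta U_j+W_j|=R_j^2\,\big|(\psi'(u)q^2)(R_j\,\cdot)\big|\le CR_j^2\,\mathbf1_{S_j}\to0\quad\hbox{in }L^1_{loc}.$$
Hence $-\Delta U=W$, and $U\in W^{2,r}_{loc}$ by the Calder\'on--Zygmund estimates.

At almost every $y$ with $W(y)>0$, for large $j$ we have $h(u(R_jy))>0$ and $y\notin S_j$. This forces $u(R_jy)\in(b,b+\delta)$. Also $f(u(R_jy))=R_j^{-2}W_j(y)\to0$, so $u(R_jy)\to b$ and $U(y)=b$. Similarly, $U=a$ almost everywhere in $\{W<0\}$. But the Hessian of a $W^{2,r}_{loc}$ function vanishes almost everywhere on each of its level sets. Therefore $W=0$ almost everywhere.

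Thus $W_j\to0$ in $L^1_{loc}$. Lemma~\ref{lbv} with radius $2R_j$ shows that $\int|W_j(y)|\rho(y/2)\,dy$ is bounded, and $\rho(y)/\rho(y/2)\to0$ as $|y|\to+\infty$. Hence $\int|W_j|\rho\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Suppose that $u$ is not constant, so that $K$ has nonempty interior.

\medskip
\noindent\textit{Step 1: choice of a multiplier.} Let $[a_i,b_i]$, $1\le i\le\ell$, be the distinct monotone crossings given by (C); possibly $\ell=0$. We may keep only those lying in the interior of $K$. Let $J_i$, $J_i'$, $\Sigma_i$, $h_i$ be the corresponding objects of Section~\ref{s31}, with $\delta$ so small that the $J_i$ are pairwise disjoint and lie in the interior of $K$. Let $\Sigma$ be the union of the $\Sigma_i$.

Let $I$ be a component of $K\setminus\bigcup_i{\rm int}\,J_i$. By (C), there are no $s<t$ in $I$ with $f(s)<0<f(t)$. Hence the number $c_I=\sup(\{\min I\}\cup\{s\in I:f(s)>0\})$ satisfies $(s-c_I)f(s)\le0$ on $I$. Define a continuous piecewise affine function $g$ on $K$ by
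$$g(s)=s-c_I\ \hbox{ on each }I,\qquad g(s)=s\ \hbox{ on each }J_i',$$
and by affine interpolation on the components of $\Sigma$. Then $g'=1$ outside $\Sigma$, and
$$fg\le C\sum_i|h_i|+C\,\mathbf1_\Sigma\quad\hbox{on }K.$$
Let $G$ be a primitive of $g$. Testing \eqref{eq} with $g(u)\rho_R$ gives
$$\int g'(u)q^2\rho_R=\int f(u)g(u)\rho_R+\int G(u)\Delta\rho_R.$$
With Lemma~\ref{lbad} applied to $\Sigma$, we obtain
\begin{equation}\label{main}
E(R)\le C\sum_i\int|h_i(u)|\rho_R+\int G(u)\Delta\rho_R+CR^{-2}E(R).
\end{equation}

\noindent\textit{Step 2: $D$ is bounded.} By \eqref{main}, \eqref{wt} and Lemma~\ref{lbv},
$$D(R)\le CD(R)^{1/2}+C+CR^{-2}D(R).$$
Hence $D(R)$ is bounded for large $R$, and then for all $R\ge1$.

\medskip
\noindent\textit{Step 3: conclusion.} Let $m=m_{G(u)}$. By \eqref{main}, Step~2, Lemma~\ref{lsmall} and Lemma~\ref{lwt}~(ii),
$$D(R)\le R\,m'(R)+o(1)\quad\hbox{as }R\to+\infty.$$
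Since $m$ is bounded, $\liminf_{R\to+\infty}R\,m'(R)\le0$. Thus $\liminf_{R\to+\infty}D(R)=0$. As $N\le10$, Lemma~\ref{lgrow} shows that $u$ is constant, a contradiction. Theorem~\ref{th1} is proved.\hfill$\Box$

\section{Dimensions $N\ge11$: proof of Theorem~\ref{th2}}\label{s4}

We again assume \eqref{nolim}, and we shall prove that
\begin{equation}\label{goal}
D(R)\le CR^{-4/(p-1)}\quad\hbox{for all }R\ge1.
\end{equation}
The inequality $p<\pJL(N)$ is equivalent to $N-2-4/(p-1)<2+2\sqrt{N-1}$. Hence \eqref{goal} and Lemma~\ref{lgrow} imply that $u$ is constant.

Let $Z$ be the finite set of stable zeros in $K$. Each side of each $a\in Z$ is either attracting or satisfies \eqref{rep}; both sides are attracting if $f'(a)<0$. Choose $\delta>0$ such that the intervals $[a-2\delta,a+2\delta]$, $a\in Z$, are pairwise disjoint, and the relevant inequalities hold for $0<|s-a|\le2\delta$. Put
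$$\Sigma=K\setminus\bigcup_{a\in Z}(a-\delta,a+\delta),\qquad\mu=\mu_R(\Sigma)\le CR^{-2}E(R),$$
where the inequality is Lemma~\ref{lbad}. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-\delta,\delta]$ and supported in $(-2\delta,2\delta)$. To the two sides of $a\in Z$ we associate the functions $w=(u-a)^\pm\chi(u-a)$, and to each such $w$ the quantities
$$A_w=\int|\nabla w|^2\rho_R,\qquad B_w=R^{-2}\int w^2\rho_R.$$
Since $\nabla u=0$ almost everywhere in $\{u\in Z\}$, we have $E(R)\le\sum_wA_w+C\mu$. Absorbing $\mu$, we get
\begin{equation}\label{sum}
E(R)\le2\sum_wA_w\quad\hbox{for all large }R.
\end{equation}
By symmetry, it suffices to consider $w=(u-a)^+\chi(u-a)$. Set
$$P_w=\int_{\{a<u<a+\delta\}}(u-a)f(u)\rho_R.$$
Outside $\{u\in\Sigma\}$ one has $\nabla u\cdot\nabla w=|\nabla w|^2$ and $w\nabla u=w\nabla w$ almost everywhere. Testing \eqref{eq} with $w\rho_R$ and using \eqref{wt} therefore gives
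\begin{equation}\label{test}
|A_w-P_w|\le C(B_w+\mu).
\end{equation}

\noindent\textit{Step 1: sides satisfying \eqref{rep}.} We argue as in \cite{Fa}. The inequality $Q(w\eta_R)\ge0$ and \eqref{rep} yield
$$(1+\kappa)P_w-C\mu\le\int f'(u)w^2\rho_R\le A_w-\frac12\int w^2\Delta\rho_R+\int w^2|\nabla\eta_R|^2\le A_w+CB_w.$$
By \eqref{test}, both $P_w$ and $A_w$ are then at most $C(B_w+\mu)$. By \eqref{rep}, so is $\int w^{p+1}\rho_R$. For any $\eps>0$, Young's inequality gives
$$B_w\le\eps\int w^{p+1}\rho_R+C_\eps R^{N-2-4/(p-1)}.$$
Taking $\eps$ small, we conclude that
\begin{equation}\label{Arep}
A_w\le C\mu+CR^{N-2-4/(p-1)}.
\end{equation}

\noindent\textit{Step 2: attracting sides.} Here $P_w\le0$, so that $A_w\le C(B_w+\mu)$. Since $B_w\le CR^{N-2}$, this bound, \eqref{Arep} and \eqref{sum} already show that $D$ is bounded.

For any $\eps>0$, Nash's inequality in the form $\|z\|_2^2\le\eps R^2\|\nabla z\|_2^2+C_\eps R^{-N}\|z\|_1^2$, applied to $z=w\eta_R$, gives with \eqref{wt}
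$$B_w\le\eps(2A_w+B_w)+C_\eps R^{N-2}m_w(4R)^2.$$
Taking $\eps$ small, we obtain
\begin{equation}\label{Aatt}
A_w\le C\mu+CR^{N-2}m_w(4R)^2.
\end{equation}

It remains to estimate $m_w\ge0$. First, $m_w(R)\to0$ as $R\to+\infty$. Indeed, for $0<\eps<\delta$ we have $w\le\eps+C\,\mathbf1_{\{u\in\Sigma_\eps\}}$ with $\Sigma_\eps=[a+\eps,a+2\delta]$, while $k\le\rho$ and $\mu_R(\Sigma_\eps)\le C_\eps R^{N-2}$ by Lemma~\ref{lbad}.

Second, $w$ is the difference of $(u-a)^+$ and a smooth function of $u$, and $f<0$ in $(a,a+\delta)$. Kato's inequality thus gives $\Delta w\ge-C\,\mathbf1_{\{u\in\Sigma\}}$ in the sense of distributions. By Lemma~\ref{lwt}~(ii),
$$R\,m_w'(R)\ge-CR^{2-N}\mu_R(\Sigma)\ge-CR^{-2}D(R).$$
Integrating up to infinity, we find
\begin{equation}\label{mean}
m_w(4R)\le C\int_R^{+\infty}r^{-3}D(r)\,dr.
\end{equation}

\noindent\textit{Step 3: iteration.} We combine \eqref{sum} and \eqref{Arep}--\eqref{mean}, and absorb $\mu$ once more. For all large $R$,
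$$D(R)\le CR^{-4/(p-1)}+C\Big(\int_R^{+\infty}r^{-3}D(r)\,dr\Big)^2.$$
Thus a bound $D(R)=O(R^{-\lambda})$ with $\lambda\ge0$ implies the same bound with $\lambda$ replaced by $\min(4/(p-1),2\lambda+4)$. Starting from $\lambda=0$, we reach \eqref{goal} in finitely many steps. Theorem~\ref{th2} is proved.\hfill$\Box$

\section{Zeros of finite order: proof of Theorem~\ref{th3}}\label{s5}

\subsection{Necessity of (a) or (b)}

Assume that neither (a) nor (b) holds, and let $u$ be a bounded stable solution. If $N\le10$, then (C) holds and $u$ is constant by Theorem~\ref{th1}.

Let $N\ge11$. The number $\pJL(N)$ is not an integer. Indeed, it is irrational unless $N-1=j^2$ for an integer $j\ge4$, and in that case it equals $1+4/((j-3)(j+1))\in(1,2)$. Consider one of the finitely many zeros $a\in K$, of order $p_a\ge2$. If $p_a$ is odd and $f^{(p_a)}(a)<0$, both sides of $a$ are attracting. Otherwise $p_a<\pJL(N)$. Since $(s-a)f'(s)/f(s)\to p_a$ as $s\to a$, each side of $a$ is then either attracting or satisfies \eqref{rep} for any $p\in[p_a,\pJL(N))$ and $\kappa$ small. Theorem~\ref{th2} shows that $u$ is constant.

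\subsection{Sufficiency of (a) or (b)}

Case (a) is Lemma~\ref{l1d}. In case (b) we adapt the classical comparison with the singular solution, see \cite{GNW,JL}. After a translation of the variable $s$, and a change of $f(s)$ into $-f(-s)$ if needed, we may assume that $a=0$ and $f(s)\sim cs^p$ as $s\to0^+$, with $c>0$.

Set $\alpha=2/(p-1)$ and $\Lambda=(\alpha+2)(N-2-\alpha)$. The condition $p>\pJL(N)$ means that $\alpha+2<N/2-\sqrt{N-1}$, and it implies $0<\Lambda<(N-2)^2/4$. Choose $\eps\in(0,1)$ such that
$$\frac{1+\eps}{1-\eps}\,\Lambda<\frac{(N-2)^2}{4}\quad\hbox{and}\quad p(1-\eps)>1+\eps.$$
Then choose $s_0>0$ such that the ratios $f(s)/(cs^p)$ and $f'(s)/(pcs^{p-1})$ lie in $[1-\eps,1+\eps]$ for $0<s\le s_0$. In particular, $sf'(s)>f(s)>0$ on $(0,s_0]$.

Let $u$ be the radial solution with $u(0)=s_0$, and let $B_{R_0}$, with $R_0\le+\infty$, be the largest ball in which it is positive. It is decreasing in $r=|x|$ there. Let $V=br^{-\alpha}$, where $b>0$ is defined by $(1-\eps)cb^{p-1}=\alpha(N-2-\alpha)$, so that $-\Delta V=(1-\eps)cV^p$.

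We claim that $u<V$ for $0<r<R_0$. Otherwise, let $r_1<R_0$ be the first zero of $w=V-u$. For $0<r<r_1$ we have $w>0$ and
$$-\Delta w\le(1-\eps)c\,(V^p-u^p)\le(1-\eps)cp\,V^{p-1}w=\Lambda r^{-2}w.$$
Since $2\alpha+2<N$, $w$ belongs to $H^1_0(B_{r_1})$, and we may multiply by $w$ and integrate by parts. This gives $\int_{B_{r_1}}|\nabla w|^2\le\Lambda\int_{B_{r_1}}w^2/r^2$, contradicting Hardy's inequality, whose constant is $(N-2)^2/4$.

Consequently $f'(u)\le(1+\eps)pcV^{p-1}\le(N-2)^2/(4r^2)$, and $u$ is stable in $B_{R_0}$ by Hardy's inequality. If $R_0$ were finite, $u$ would vanish on $\partial B_{R_0}$, and we would get
$$\int_{B_{R_0}}f'(u)u^2\le\int_{B_{R_0}}|\nabla u|^2=\int_{B_{R_0}}f(u)u,$$
contrary to $sf'(s)>f(s)$. Hence $R_0=+\infty$, and $u$ is a nonconstant bounded stable solution. Theorem~\ref{th3} is proved.\hfill$\Box$

\section{Applications: proofs of Corollaries~\ref{c1} and~\ref{c2}}\label{s6}

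\begin{proof}[Proof of Corollary~\ref{c1}]
The zeros of $f$ have order at most $d<\pJL(N)$. By Theorem~\ref{th3}, it is enough to show that $u$ is bounded. Suppose not, and let $M=|u|^{(d-1)/2}$. We use the doubling argument of \cite{PQS}. For each $j\ge1$ there is a point $x_j$ with
$$M_j:=M(x_j)\ge j\quad\hbox{and}\quad M\le2M_j\ \hbox{ in }B_{j/M_j}(x_j).$$
Otherwise, starting from a point where $M\ge j$, we could double $M$ indefinitely along a Cauchy sequence, contradicting continuity.

The functions $u(x_j+\cdot/M_j)/|u(x_j)|$ are bounded by $2^{2/(d-1)}$ in $B_j$. A subsequence converges in $C^2_{loc}$ to a bounded stable solution $U$ of $-\Delta U=cU^d$ with $|U(0)|=1$, where $c\ne0$ is the leading coefficient of $f$. Theorem~\ref{th3}, applied to $cs^d$, shows that $U$ is constant. Then $U\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
(i) If $|x_j|\to+\infty$, a subsequence of $u(\cdot+x_j)$ converges locally uniformly to a bounded stable solution in $\R^N$, hence to a stable zero. So the distance from $u(x)$ to the set of stable zeros tends to $0$ as $|x|\to+\infty$. This set is discrete and the exterior of a ball is connected, which gives the result.

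(ii) We follow the proof of the stability of large time limits in \cite{HZ}, and assume by symmetry that $v_t\ge0$. By parabolic estimates, $v(t,\cdot)$ converges in $C^2_{loc}$ to a bounded solution $u$ of \eqref{eq}. The function $w=u-v\ge0$ is nonincreasing in $t$. If it vanished at some $(t_0,x_0)$, it would vanish at $(t,x_0)$ for all $t\ge t_0$, and then everywhere by the strong maximum principle. As $v$ is not stationary, $w>0$.

At each time $t$ we have $-\Delta w=f(u)-f(v)+v_t\ge f(u)-f(v)$. Multiplying by $\varphi^2/w$, with $\varphi\in C^1_c(\R^N)$, and integrating, we get
$$\int\frac{f(u)-f(v)}{u-v}\,\varphi^2\le\int\nabla w\cdot\nabla\Big(\frac{\varphi^2}{w}\Big)\le\int|\nabla\varphi|^2.$$
Letting $t\to+\infty$ shows that $u$ is stable. Hence $u$ is a stable zero of $f$.
\end{proof}

\end{document}
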